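\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary approach to biexact von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ding and Peterson that a discrete
group is biexact, relative to any boundary piece, exactly when its von
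Neumann algebra is. The hard step is to pass approximations through matrix
algebras from a dense ${\rm C}^*$-subalgebra to the whole von Neumann
algebra. We do this in full generality by an estimate with density
matrices, without local reflexivity, modular theory, or Connes' theorem on
injective von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

A finite von Neumann algebra is called solid when its diffuse subalgebras
all have amenable relative commutants. Ozawa's work \cite{Oz04} established
this property for $L\Gamma$ whenever the group $\Gamma$ is biexact
\cite[Chapter 15]{BO08}, that is, whenever left translation is an amenable
action on the algebra $\bS(\Gamma)$ of bounded functions that are right
invariant modulo $c_0\Gamma$.

Ding and Peterson \cite{DP23} carried biexactness over to von Neumann
algebras. In place of $\bS(\Gamma)$ they use the operator system
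$\bS(M)\subset\B(L^2M)$ of \cite{DKEP23}. They call $M$ biexact if the
inclusion $M\subset\bS(M)$ is $M$-nuclear, meaning that it approximately
factors through matrix algebras in Magajna's $M$-topology. Their central
theorem \cite[Theorem 6.2]{DP23} is that $\Gamma$ is biexact if and only if
$L\Gamma$ is, also relative to a boundary piece. In particular, $L\Gamma$
remembers whether $\Gamma$ is biexact. In this article we give an
elementary proof of that theorem, for all discrete groups and all boundary
pieces (Theorem~\ref{thm:group}).

The difficulty lies in one step. An amenable action yields explicit maps
that approximate the inclusion on $C^*_\lambda\Gamma$, but it gives no
control of these maps on the rest of $L\Gamma$. In \cite[Section 4]{DP23}
the gap is closed by a general upgrading theorem. Its proof builds an
inductive limit of matrix operator systems, identifies the bidual of the
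limit with an injective von Neumann algebra \cite{Ki95,EOR01}, and applies
Connes' theorem that injectivity implies semidiscreteness \cite{Co76}. A
further argument removes separability. For groups there is a shorter route,
also pointed out in \cite{DP23}, through local reflexivity of
$C^*_\lambda\Gamma$. However, this rests on semidiscreteness of the bidual
of a nuclear ${\rm C}^*$-algebra \cite{CE77,EH85}, and so on Connes'
theorem again. These are the only two routes that we know of.

Our proof uses neither. Suppose that $\psi_i\circ\phi_i$ are the given
approximations and $\omega$ is a state. We keep the maps $\psi_i$ out of
the matrix algebras, and replace $\phi_i$ by the adjoint $\alpha_i$ of
$\psi_i$ for suitable inner products. Then $\psi_i\circ\alpha_i$ preserves
$\omega$ exactly, and expanding a square shows that $\alpha_i$ is close to
$\phi_i$ (Lemma~\ref{lem:key}). For maps that preserve a normal state,
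convergence on a dense subalgebra extends to its weak closure. This gives
the full upgrading theorem \cite[Corollary 4.9]{DP23}, with no separability
assumption (Theorem~\ref{thm:upgrade}).

Several ingredients have a history. The maps $\alpha_i$ are modelled on the
dual maps of Accardi--Cecchini and Petz \cite{AC82,Pe84}, for which
martingale convergence was studied in \cite{HT84}. The inner products are
the matrix case of the self-polar forms of Connes and Woronowicz
\cite{Wo74}, which Connes applied to semidiscreteness in \cite{Co79}.
State-preserving approximations of algebras already known to be
semidiscrete appear in \cite[Proposition 4.6]{RX06}. We also borrow a
classical argument on symmetrizable operators \cite{La54}, and Ellis' lemma
\cite{El58}, which was applied to semigroups of completely positive maps
in, e.g., \cite{Mar21}. The point that appears to be new is to build the
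inner product from the approximating maps themselves, so that only matrices
are involved.

In Section~\ref{sec:biexact} we follow \cite{DP23} in using the diagonal
expectation to return to the group, but we read off the amenability of the
action directly. We end with a short version of their proof that biexact
von Neumann algebras are solid. Their examples and their results on weak
exactness are not treated here. No result of \cite{DP23} is used in our
proofs.

\section{Preliminaries and notation}

We write c.p., c.c.p.\ and u.c.p.\ for completely positive maps that are,
respectively, arbitrary, contractive and unital. A map between operator
systems is \emph{factorable} if it equals $\psi\circ\phi$, where $\phi$ is
a u.c.p.\ map into some matrix algebra $\M_k$ and $\psi$ is a u.c.p.\ map
out of $\M_k$. Block diagonal matrices show that the factorable maps form a
convex set.

Let $E$ be an operator system with a state $\eta$, and let $L:E\to\M_k$ be
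c.p. Put $d=L(1)$ and let $p$ be its support. Then $L=pL(\cdot)p$, so,
taking inverses in $p\M_kp$, we have
\begin{equation}\label{eq:normalize}
L=d^{1/2}\alpha(\cdot)d^{1/2},\quad\text{where}\quad
\alpha=d^{-1/2}L(\cdot)d^{-1/2}+\eta(\cdot)(1-p)\ \text{ is u.c.p.}
\end{equation}
In particular, if $\theta=\psi\circ L$ with $L$ and $\psi$ c.c.p., then
\begin{equation}\label{eq:unital}
\theta'(x)=\theta(x)+k^{-1}\Tr(\alpha(x))\,(1-\theta(1))
\end{equation}
is factorable. This allows us to pass from c.c.p.\ to u.c.p.\
approximations whenever $\theta(1)$ tends to $1$.

Let $M\subset\B(\cH)$ be a von Neumann algebra. An \emph{operator
$M$-system} is an operator system $M\subset E\subset\B(\cH)$ with
$MEM\subset E$. Its \emph{$M$-topology} \cite{Ma00} is defined by the
seminorms
\[
s_\omega(T)=\inf\{\omega(a^*a)^{1/2}\|S\|\,\omega(b^*b)^{1/2}
\mid T=a^*Sb,\ a,b\in M,\ S\in E\},
\]
where $\omega\in M_*^+$. The inclusion $M\subset E$ is \emph{$M$-nuclear}
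if there are c.c.p.\ maps $\phi_i:M\to\M_{k(i)}$ and
$\psi_i:\M_{k(i)}\to E$ with $\psi_i\phi_i(x)\to x$ in the $M$-topology for
all $x\in M$. The next lemma is a form of \cite[Theorem 3.7]{Ma00}.

\begin{lem}\label{lem:dual}
The functionals on $E$ that are continuous in the $M$-topology are the
linear combinations of positive functionals whose restrictions to $M$ are
normal.
\end{lem}

\begin{proof}
A positive functional $f$ on $E$ extends to one on $\B(\cH)$, so
\begin{equation}\label{eq:CS}
|f(a^*Sb)|\le f(a^*a)^{1/2}\|S\|f(b^*b)^{1/2}.
\end{equation}
Hence $f$ is continuous if $f_{|M}$ is normal.

Conversely, suppose $|g|\le s_\omega$. Then $g$ is bounded, so
$g=\ip{\pi(\cdot)\xi}{\zeta}$ for a representation $\pi$ of $\B(\cH)$. Let
$z\in M^{**}$ be the central projection supporting the normal functionals,
and choose positive contractions $e_j\in M$ converging strongly to $z$ in
$M^{**}$. Then $e_j\to1$ strongly in $M$, so $s_\omega(T-e_jTe_j)\to0$ for
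$T\in E$. Also, $\pi(e_j)$ converges strongly to a projection $p$ on whose
range $M$ acts normally. Thus $g(T)=\ip{\pi(T)p\xi}{p\zeta}$, and we may
polarize.
\end{proof}

\section{$M$-nuclearity}

For a state $\omega$ on an operator system $E$, we put
$[0,\omega]=\{f\in E^*\mid0\le f\le\omega\}$. The following lemma contains
the main idea.

\begin{lem}\label{lem:key}
Let $\phi_i:E\to\M_{k(i)}$ and $\psi_i:\M_{k(i)}\to E$ be nets of u.c.p.\
maps, and put $\theta_i=\psi_i\phi_i$. Let $\omega$ be a state on $E$ with
$\omega\circ\theta_i\to\omega$ weak$^*$. Let $A\subset E$ be a subset such
that $f(\theta_i(a))\to f(a)$ for all $a\in A$ and $f\in[0,\omega]$.

Then there are u.c.p.\ maps $\alpha_i:E\to\M_{k(i)}$, with matrix entries
in the span of $[0,\omega]$, such that $\omega\circ\psi_i\alpha_i=\omega$
and, along a subnet,
\[
f(\psi_i\alpha_i(a))\to f(a)\qquad(a\in A,\ f\in[0,\omega]).
\]
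\end{lem}

\begin{proof}
We pass to a universal subnet, so that all bounded scalar nets converge.
Let $d_i$ be the density matrix of $\omega\circ\psi_i$, and define
\[
\ip yz_i=\Tr(d_i^{1/2}y\,d_i^{1/2}z^*)\quad\text{on }\M_{k(i)},\qquad
\ip x{x'}_*=\lim_i\ip{\phi_i(x)}{\phi_i(x')}_i\quad\text{on }E.
\]
These forms are positive semidefinite, and are nonnegative on pairs of
positive elements. Their seminorms $\|\cdot\|_i$ and $\|\cdot\|_*$ are at
most the operator norm. We have $\ip y1_i=\omega(\psi_i(y))$, and hence
$\ip x1_*=\lim_i\omega(\theta_i(x))=\omega(x)$. It follows that
$\ip{\,\cdot\,}{x'}_*\in[0,\omega]$ when $0\le x'\le1$. So
$\ip{\,\cdot\,}{x'}_*$ lies in the span of $[0,\omega]$ for every
$x'\in E$, and therefore
\begin{equation}\label{eq:cross}
\ip{\theta_i(a)}a_*\to\|a\|_*^2\qquad(a\in A).
\end{equation}

Define $L_i:E\to\M_{k(i)}$ by $\Tr(L_i(x)z^*)=\ip x{\psi_i(z)}_*$. If
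$\dagger$ denotes the adjoint for the Hilbert--Schmidt inner products, then
\[
L_i(x)=\lim_j\,(\phi_j\psi_i)^\dagger\bigl(d_j^{1/2}\phi_j(x)d_j^{1/2}\bigr),
\]
so $L_i$ is c.p. Moreover $L_i(1)=d_i$, since
$\ip1{\psi_i(z)}_*=\omega(\psi_i(z^*))$. Now (\ref{eq:normalize}), with
$\eta=\omega$, gives a u.c.p.\ map $\alpha_i$ with entries in the span of
$[0,\omega]$ such that
\begin{equation}\label{eq:adjoint}
\ip{\alpha_i(x)}z_i=\ip x{\psi_i(z)}_*\qquad(x\in E,\ z\in\M_{k(i)}).
\end{equation}
Taking $z=1$ shows that $\omega\circ\psi_i\alpha_i=\omega$.

We claim that $\|\alpha_i(x)\|_i\le\|x\|_*$. Put $T=\psi_i\alpha_i$. By
(\ref{eq:adjoint}) we have
$\ip x{Tx'}_*=\ip{\alpha_i(x)}{\alpha_i(x')}_i$, so $T$ is symmetric for
$\ip\cdot\cdot_*$. The numbers $c_n=\|T^nx\|_*$ thus satisfy
$c_n^2\le c_{n-1}c_{n+1}$, and so form a convex sequence. This sequence is
bounded by $\|x\|$ because $T$ is u.c.p., hence it is nonincreasing.
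Therefore $\|\alpha_i(x)\|_i^2=\ip x{Tx}_*\le c_0c_1\le\|x\|_*^2$, as
claimed.

For $a\in A$, the claim, (\ref{eq:adjoint}) and (\ref{eq:cross}) give
\[
\|\alpha_i(a)-\phi_i(a)\|_i^2
\le\|a\|_*^2-2\operatorname{Re}\ip a{\theta_i(a)}_*+\|\phi_i(a)\|_i^2
\longrightarrow0.
\]
Finally, let $f\in[0,\omega]$. The density of $f\circ\psi_i$ lies between
$0$ and $d_i$, so it equals $d_i^{1/2}b_id_i^{1/2}$ for some
$0\le b_i\le1$. Hence $|f(\psi_i(y))|=|\ip y{b_i}_i|\le\|y\|_i$. With
$y=\alpha_i(a)-\phi_i(a)$ we obtain
$f(\psi_i\alpha_i(a))-f(\theta_i(a))\to0$, which finishes the proof.
\end{proof}

\begin{thm}\label{thm:upgrade}
Let $M$ be a von Neumann algebra, $A\subset M$ an ultraweakly dense
${\rm C}^*$-subalgebra, and $E$ an operator $M$-system. Let $\cN$ be the
cone of positive functionals on $E$ that agree on $A+\C1$ with some normal
functional on $M$. Suppose there are c.c.p.\ maps $\phi_i:A\to\M_{k(i)}$
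and $\psi_i:\M_{k(i)}\to E$ such that
\[
f(\psi_i\phi_i(a))\to f(a)\qquad(a\in A,\ f\in\cN).
\]
Then the inclusion $M\subset E$ is $M$-nuclear.
\end{thm}

The hypothesis holds if the inclusion $A\subset E$ is nuclear. By
(\ref{eq:CS}) it also holds if the inclusion is $(A\subset M)$-nuclear in
the sense of \cite{DP23}, where the elements $a,b$ in the definition of
$s_\omega$ are taken from $A+\C1$.

\begin{proof}
Extend each $\phi_i$ to a c.c.p.\ map on $E$ by Arveson's theorem.
Comparing $1$ with an approximate unit of $A$ shows that
$f(1-\psi_i\phi_i(1))\to0$ for $f\in\cN$. By (\ref{eq:unital}) we may
therefore assume that $1\in A$ and that the given maps are factorable maps
from $E$ to $E$.

We first arrange the invariance of the state required in
Lemma~\ref{lem:key}. Let $\cS$ be the set of maps $\Lambda:\cN\to E^*_+$
such that
\begin{enumerate}
\item for some net of factorable maps $\theta_i:E\to E$, we have
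$\Lambda(f)=\lim_if\circ\theta_i$ weak$^*$ for all $f\in\cN$;
\item $\Lambda(f)_{|A}=f_{|A}$ for all $f\in\cN$.
\end{enumerate}
By Tychonoff's theorem $\cS$ is compact for pointwise weak$^*$ convergence,
and by hypothesis it is nonempty. Its elements map $\cN$ into $\cN$. If
$\Lambda,\Lambda'\in\cS$ come from nets $\theta_i,\theta'_j$, then
$\Lambda\Lambda'(f)=\lim_i\lim_jf\circ\theta'_j\theta_i$, so $\cS$ is a
semigroup. Clearly $\Lambda\mapsto\Lambda\Lambda'$ is continuous. Ellis'
lemma \cite{El58} states that a nonempty compact Hausdorff semigroup with
continuous right multiplications has an idempotent. We fix an idempotent
$\Lambda\in\cS$, and rename the maps so that $\theta_i=\psi_i\phi_i$ is a
net defining it.

Let $f_1,\dots,f_n$ be positive functionals on $E$ that are normal on $M$,
scaled so that their sum $\omega_0$ is a state. Put $g_m=\Lambda(f_m)$ and
$\omega=\Lambda(\omega_0)=\sum_mg_m$. Then
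$\omega\circ\theta_i\to\Lambda^2(\omega_0)=\omega$. Every $f\in[0,\omega]$
satisfies $|f(a)|^2\le\omega_0(a^*a)$ on $A$, and so belongs to $\cN$. Thus
Lemma~\ref{lem:key} applies, and we take the maps $\alpha_i$ and the subnet
that it provides. The entries of $\alpha_i$ lie in the span of $\cN$, so
${\alpha_i}_{|A}$ extends to a normal map $\beta_i:M\to\M_{k(i)}$, which is
u.c.p.\ by Kaplansky's density theorem.

Consider the normal positive functionals $h_{i,m}=g_m\circ\psi_i\beta_i$ on
$M$. On $A$ they converge to $g_m=f_m$, and they are dominated by
$\omega\circ\psi_i\alpha_i=\omega=\omega_0$. By normality
$h_{i,m}\le\omega_0$ on all of $M$, so for $x\in M$ and $a\in A$ we have
\[
|h_{i,m}(x)-f_m(x)|\le|h_{i,m}(a)-f_m(a)|
+2\,\omega_0((x-a)^*(x-a))^{1/2}.
\]
Since $A$ is ultrastrongly dense in $M$, it follows that
\[
f_m(x)=\lim_ih_{i,m}(x)=\lim_i\lim_jf_m\bigl(\theta_j\psi_i\beta_i(x)\bigr)
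\qquad(x\in M,\ 1\le m\le n).
\]
The maps $(\theta_j\psi_i)\circ\beta_i:M\to E$ are factorable. By
Lemma~\ref{lem:dual}, the inclusion $M\subset E$ is therefore in the
pointwise closure of the factorable maps for the weak topology associated
with the $M$-topology. These maps form a convex set, so the Hahn--Banach
theorem gives the result.
\end{proof}

\begin{rem}
The argument reproves the deep results that it replaces. If $A$ is unital
and nuclear, apply Lemma~\ref{lem:key} with $E=A$. The domination argument
above, with no need for Ellis' lemma, then shows that $A^{**}$ is
semidiscrete \cite{Co76,CE77}. If $A\subset\B(\cH)$ is a unital nuclear
inclusion, then Theorem~\ref{thm:upgrade} shows that
$A^{**}\subset\B(\cH)^{**}$ is weakly nuclear. Hence the canonical map
$A^{**}\odot C\to(A\otimes_{\min}C)^{**}$ is contractive for the minimal
norm, for every ${\rm C}^*$-algebra $C$. By \cite{EH85} this is local
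reflexivity of $A$, which is Kirchberg's theorem \cite{Ki95}. We note that
the convergence in Lemma~\ref{lem:key} cannot be improved to norm
convergence, even for $E=A=\M_2\otimes C[0,1]$ \cite{Ec10}.
\end{rem}

\section{Biexact von Neumann algebras}\label{sec:biexact}

We first recall the definitions from \cite{DKEP23,DP23}. Let $M$ act
standardly on $L^2M$. An \emph{$M$-boundary piece} is a nonzero hereditary
${\rm C}^*$-subalgebra $\X\subset\B(L^2M)$ whose multipliers include
ultraweakly dense ${\rm C}^*$-subalgebras of $M$ and of $M'$. Let
$\K^{\infty,1}_\X(M)$ be the smallest subspace of $\B(L^2M)$ that contains
$\X$ and is closed in both the $M$-topology and the
$M'$-topology.\footnote{In \cite{DP23}, $\X$ is first enlarged to $L^*L$,
where $L$ is the closure of $\B(L^2M)\X$ in the one-sided versions of these
topologies. This gives the same space, because $(S,T)\mapsto S^*T$ is
separately continuous from each one-sided topology to the corresponding
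two-sided one. See also \cite[Section 2.1]{KEY26}.} Put
\[
\bS_\X(M)=\{T\in\B(L^2M)\mid[T,y]\in\K^{\infty,1}_\X(M)
\text{ for all }y\in M'\}.
\]
Then $M$ is \emph{biexact relative to $\X$} if $M\subset\bS_\X(M)$ is
$M$-nuclear. When $\X=\K(L^2M)$, we omit $\X$ from the notation and the
terminology.

Multiplication on either side by an element of $M$ or $M'$ is continuous
in both topologies. Also, if $x_j\to x$ boundedly and $*$-strongly in $M$,
then $x_jT\to xT$ and $Tx_j\to Tx$ in the $M$-topology, and likewise for
$M'$. By Kaplansky's theorem, $\K^{\infty,1}_\X(M)$ is thus a bimodule over
$M$ and over $M'$, and $\bS_\X(M)$ is an operator $M$-system. For the same
reason, the commutator condition need only be checked for $y$ in an
ultraweakly dense $*$-subalgebra of $M'$.

Now let $\Gamma$ be a discrete group, with regular representations
$\lambda$ and $\rho$. For $f\in\ell^\infty\Gamma\subset\B(\ell^2\Gamma)$,
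write $L_tf=\lambda_tf\lambda_t^*$ and $R_tf=\rho_tf\rho_t^*$. A
\emph{boundary piece} for $\Gamma$ is a closed ideal
$c_0\Gamma\subset I\subset\ell^\infty\Gamma$ that is invariant under both
actions. Put
\[
\bS_I(\Gamma)=\{f\in\ell^\infty\Gamma\mid f-R_tf\in I
\text{ for all }t\in\Gamma\}.
\]
The group is \emph{biexact relative to $I$} if the left action on
$\bS_I(\Gamma)$ is amenable (see also Remark~\ref{rem:quotient}). By
definition \cite[Section 4.3]{BO08}, this means that for each finite
$F\subset\Gamma$ and $\varepsilon>0$ there is a finitely supported family
$(g_t)_{t\in\Gamma}$ of positive elements of $\bS_I(\Gamma)$ with
\begin{equation}\label{eq:reiter}
\sum_tg_t^2=1,\qquad
h_r:=\sum_tg_{rt}\,L_r(g_t)\ge1-\varepsilon\quad(r\in F).
\end{equation}
Note that $h_r\le1$ by the Cauchy--Schwarz inequality.

Let $D:\B(\ell^2\Gamma)\to\ell^\infty\Gamma$ be the diagonal expectation.
For an $L\Gamma$-boundary piece $\X$, let $I_\X$ be the closed ideal
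generated by $D(\X)$. For a boundary piece $I$ of $\Gamma$, let $\X_I$ be
the closed span of $I\,\B(\ell^2\Gamma)\,I$. This is an $L\Gamma$-boundary
piece, since it is multiplied by $\lambda(\Gamma)$ and $\rho(\Gamma)$.

\begin{thm}[Ding--Peterson]\label{thm:group}
Let $\Gamma$ be a discrete group, $I$ a boundary piece for $\Gamma$, and
$\X$ an $L\Gamma$-boundary piece.
\begin{enumerate}
\item\label{it:one} Biexactness of $L\Gamma$ relative to $\X$ implies
biexactness of $\Gamma$ relative to $I_\X$.
\item\label{it:two} Biexactness of $\Gamma$ relative to $I$ is equivalent
to biexactness of $L\Gamma$ relative to $\X_I$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $M=L\Gamma$, with canonical trace $\tau$. For a finite set
$\Omega\subset\Gamma$, let $P_\Omega$ be the projection onto
$\ell^2\Omega$, and let $e_{s,t}$ be the matrix units of
$\B(\ell^2\Omega)$. Thus
$P_\Omega\lambda_rP_\Omega=\sum_{t\in\Omega\cap r^{-1}\Omega}e_{rt,t}$.

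(\ref{it:one}) Each $\delta_x$ is a trace vector for $M$, so
\begin{equation}\label{eq:entries}
|\ip{T\delta_y}{\delta_x}|\le s_\tau(T)\qquad(x,y\in\Gamma),
\end{equation}
and the same holds for $M'$. Hence $D$ is continuous from either topology
to the norm topology, and $D(\K^{\infty,1}_\X(M))\subset I_\X$. It follows
that the nonzero ideal $I_\X$ is invariant under left and right
translation, and so is a boundary piece. For $T\in\bS_\X(M)$ we have
$R_tD(T)-D(T)=D([\rho_t,T]\rho_t^*)\in I_\X$. Thus $D$ maps $\bS_\X(M)$
into $\bS_{I_\X}(\Gamma)$.

Fix $F$ and $\varepsilon$. By hypothesis and (\ref{eq:unital}), there is a
factorable map $\theta=\psi\phi:M\to\bS_\X(M)$ with
$s_\tau(\theta(\lambda_r)-\lambda_r)<\varepsilon$ for $r\in F$. We may
assume that $\phi=P_\Omega(\cdot)P_\Omega$ for some finite $\Omega$.
Indeed, $\phi$ extends to $\B(\ell^2\Gamma)$, and c.p.\ maps
$\B(\ell^2\Gamma)\to\M_k$ correspond to positive functionals on
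$\M_k(\B(\ell^2\Gamma))$. Among these, the finite sums of vector
functionals with finitely supported vectors are weak$^*$ dense. So $\phi$
is a point-norm limit of maps $\phi'(P_\Omega(\cdot)P_\Omega)$ with $\phi'$
c.p. We normalize $\phi'$ to be unital and absorb it into $\psi$.

Put $g_t=D(\psi(e_{t,t}))^{1/2}\in\bS_{I_\X}(\Gamma)$ for $t\in\Omega$, and
$g_t=0$ otherwise. Then $\sum_tg_t^2=1$. Since the matrix
$[\psi(e_{s,t})]_{s,t}$ is positive, we have
$|\ip{\psi(e_{s,t})\delta_y}{\delta_x}|\le g_s(x)g_t(y)$. For $r\in F$ and
$x\in\Gamma$, (\ref{eq:entries}) now gives
\[
1-\varepsilon\le|\ip{\theta(\lambda_r)\delta_{r^{-1}x}}{\delta_x}|
\le\sum_tg_{rt}(x)g_t(r^{-1}x)=h_r(x).
\]
This is (\ref{eq:reiter}).

(\ref{it:two}) Since $D(\X_I)=I$, one implication follows from
(\ref{it:one}). For the other, suppose that $\Gamma$ is biexact relative to
$I$. If $f\in\bS_I(\Gamma)$, then
$[f,\rho_t]=(f-R_tf)\rho_t\in\X_I$ for all $t$, so $f\in\bS_{\X_I}(M)$.
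Given a family as in (\ref{eq:reiter}) with support $\Omega$, we use the
usual map from \cite[Section 4.3]{BO08}, namely
\[
\psi:\B(\ell^2\Omega)\to\bS_{\X_I}(M),\qquad
\psi(e_{s,t})=(g_s\lambda_s)(g_t\lambda_t)^*
=g_sL_{st^{-1}}(g_t)\lambda_{st^{-1}}.
\]
It is u.c.p., and $\psi(P_\Omega\lambda_rP_\Omega)=h_r\lambda_r$ is within
$\varepsilon$ of $\lambda_r$ in norm for $r\in F$. So the inclusion
$C^*_\lambda\Gamma\subset\bS_{\X_I}(M)$ is nuclear, and
Theorem~\ref{thm:upgrade} shows that $M\subset\bS_{\X_I}(M)$ is
$M$-nuclear.
\end{proof}

We have $\X_{c_0\Gamma}=\K(\ell^2\Gamma)$, and biexactness of a von Neumann
algebra is invariant under isomorphism by uniqueness of the standard form.
This gives the following.

\begin{cor}
A discrete group $\Gamma$ is biexact if and only if $L\Gamma$ is. In
particular, two discrete groups with isomorphic von Neumann algebras are
either both biexact or both not biexact.
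\end{cor}

\begin{rem}\label{rem:quotient}
Relative biexactness is often defined by amenability of the action on
$\bS_I(\Gamma)/I$, read as exactness of $\Gamma$ when
$I=\ell^\infty\Gamma$. In that case the two definitions agree by
\cite[Section 5.1]{BO08}. Suppose then that $I$ is proper. Amenability
clearly passes to the quotient. Conversely, take a family satisfying
(\ref{eq:reiter}) in the quotient. Evaluating it along an orbit in the
spectrum gives a family $(g'_t)$ in $\ell^\infty\Gamma$ with
$h'_r\ge1-\varepsilon$ for $r\in F$. Lifting it gives a family $(g_t)$ in
$\bS_I(\Gamma)$ with $\sum_tg_t^2=1$ and $(1-\varepsilon-h_r)_+\in I$. Let
$e$ run through an approximate unit of $I$ with $\|L_re-e\|\to0$ for all
$r$, which exists by convexity. Then
$g''_t=((1-e)g_t^2+e(g'_t)^2)^{1/2}$ equals $g_t$ modulo $I$, and so lies
in $\bS_I(\Gamma)$. These functions have squares summing to $1$, and by
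Cauchy--Schwarz we eventually have, for $r\in F$,
\[
h''_r\ge\bigl((1-e)L_r(1-e)\bigr)^{1/2}h_r+(eL_re)^{1/2}h'_r
\ge1-2\varepsilon.
\]
\end{rem}

\subsection{Solidity}

For completeness we also prove \cite[Theorem 6.9]{DP23}. The argument is
that of Ding and Peterson, except that we use arbitrary elements of the
relative commutant, which saves the construction of a special unitary. Let
$\cU$ be a nonprincipal ultrafilter on $\mathbb N$. Let $M^\cU$ be the
Ocneanu ultrapower, with its faithful normal expectation $E_M$ onto $M$
given by weak limits along $\cU$ \cite{AH14}. Here amenable means
injective.

\begin{thm}[Ding--Peterson]
Let $M$ be a $\sigma$-finite biexact von Neumann algebra, and let
$N\subset M$ be the range of a faithful normal conditional expectation
$E_N$. If $Q=N'\cap M^\cU$ is diffuse, then $N$ is amenable.
\end{thm}

\begin{proof}
Let $q\in\mathcal Z(N)$ be the complement of the largest amenable summand.
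Take $u=(u_n)\in Q$ with $E_M(u)=0$, and define $\Theta$ on $\B(L^2M)$ by
the ultraweak limit $\Theta(T)=\lim_{n\to\cU}u_n^*Tu_n$. This map is c.p.\
and $M'$-bimodular, and it vanishes on the compact operators. It is normal
on $M'$, and also on $M$, where it equals $E_M(u^*\cdot u)$. By
Lemma~\ref{lem:dual}, it is continuous from both the $M$-topology and the
$M'$-topology to the ultraweak topology. Hence it vanishes on
$\K^{\infty,1}(M)$, and $\Theta(\bS(M))\subset M$.

Let $\psi_i\phi_i$ witness biexactness, with each $\phi_i$ extended to
$\B(L^2M)$. A point-ultraweak cluster point of $E_N\Theta\psi_i\phi_i$ is a
c.p.\ map $\B(L^2M)\to N$ that sends $a\in N$ to $az$, where
$z=E_NE_M(u^*u)\in\mathcal Z(N)$. So $N1_{[\delta,\infty)}(z)$ is injective
for every $\delta>0$. Thus $qz=0$, and $uq=0$ by faithfulness. Applying
this to $u=v-E_M(v)$ for $v\in Qq$ shows that $Qq=(N'\cap M)q$.

Suppose $q\ne0$. Then $Qq$ is diffuse, and it is with expectation in $qMq$
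by Takesaki's theorem. Every diffuse $\sigma$-finite von Neumann algebra
has a faithful normal state with diffuse centralizer
\cite[Lemma 2.1]{HU16}. Hence there are unitaries $v_n$ of $Qq$ that tend
weakly to $0$ and centralize a fixed faithful normal state on $M$. They
define an element $v\in Qq$ with $v^*v=q$ and $E_M(v)=0$, which contradicts
$Qq\subset M$.
\end{proof}

\end{document}
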